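# Sharp fronts for disordered Lieb-Robinson bounds in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb-Robinson bounds for spin chains with random coupling strengths are known to be tight in their dynamical exponent. We determine when they can be made tight in the prefactor as well. Let the fraction of links weaker than $J$ vanish as $\mu_0J^\alpha$. For $\alpha\ge1$ there is a time $T_r$ such that no Hamiltonian produces an appreciable commutator at distance $r$ before $(1-\epsilon)T_r$, while some Hamiltonian of sufficiently large local dimension produces a nearly maximal one by $(1+\epsilon)T_r$. For $\alpha>1$ this time is linear in $r$. At $\alpha=1$, where ballistic spreading had been left open, it is $c_*\mu_0r\log r$, with a constant $c_*\in[1/(2e),1/2]$ that does not depend on the distribution. In the Frobenius norm the constant is exactly $1/2$. For $\alpha<1$ no such time exists.

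## I. Introduction

A Lieb-Robinson (LR) bound [1] limits how quickly a local operator can spread through a lattice, using only the strengths of the interactions. Such bounds underlie much of what is known rigorously about many-body dynamics [2]. Since one bound covers a whole family of Hamiltonians, its quality is measured by how closely the fastest member of the family approaches it.

For chains with weak links, this comparison was made by Baldwin, Ehrenberg, Guo and Gorshkov [3]. When a fraction $\mu(J)\sim\mu_0J^\alpha$ of the links have strength at most $J$, they proved that the optimal dynamical exponent is $\max[1/\alpha,1]$, as predicted by the coarse-grained theory of Ref. [4]. Their bound and their SWAP protocol differ by a constant factor for $\alpha>1$, and by a diverging factor at $\alpha=1$. In the latter case they left open whether some sites can be reached ballistically. Ref. [2] (Example 3.13) improves the velocity but remains ballistic at $\alpha=1$. Related bounds treat strong on-site fields [5,6] and single-particle hopping with inhomogeneous amplitudes [7].

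Here we match the bound and the protocols to within a factor $1+o(1)$, for independent couplings with any $\alpha\ge1$. The ballistic case has a classical counterpart in the recent sharp threshold for relaying a bit through identical noisy channels [8], which also encodes the optimal performance as the distribution of a random time. Hamiltonian links act coherently and in both directions, so they need a different composition rule. We obtain one from the theory of quantum combs [9–12], and use it as a finite-size criterion of the kind familiar from statistical mechanics [13]. The marginal case also needs an induction over coupling scales.

Sec. II states the results and Sec. III fixes notation. Sec. IV proves inequalities valid for arbitrary couplings, Sec. V applies them to random couplings, and Sec. VI gives two applications.

## II. Summary of results

We consider nearest-neighbor Hamiltonians $H(t)=\sum_lH_l(t)$ with $\|H_l(t)\|\le J_l$, arbitrary on-site terms, and any finite local dimension $d$. The $J_l\in(0,\infty)$ are independent with distribution function $\mu$. We distinguish two cases:

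- **Ballistic:** $\mathbb EJ^{-q}<\infty$ for some $q>1$. This covers all $\alpha>1$, as well as the uniform chain.
- **Marginal:** $\mu(J)\sim\mu_0J$ as $J\to0$, with $\mu_0>0$.

Define

$$
T_r=\begin{cases}\theta r&\text{(ballistic)},\\ c_*\mu_0\,r\log r&\text{(marginal)},\end{cases}\tag{1}
$$

where $\theta$ and $c_*$ are given by Eqs. (22) and (23). The constant $\theta$ depends on $\mu$, but $c_*$ does not. Our main result is that the following hold for every $\epsilon\in(0,1)$.

**(i) Bound.** There is $\gamma>0$ such that, with probability 1 and for all large $r$,

$$
\big\|[A_0^t,B_r]\big\|\le2\|A_0\|\|B_r\|\,e^{-r^\gamma}\qquad\text{for }0\le t\le(1-\epsilon)T_r.\tag{2}
$$

This holds simultaneously for all $d$, all allowed Hamiltonians, and all operators $A_0$ and $B_r$ on sites $0$ and $r$.

**(ii) Tightness.** One can choose $d$, $H$ and unit-norm $A_0,B_r$, depending on $r$ and the couplings, so that

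$$
\big\|[A_0^t,B_r]\big\|\to2\qquad\text{at }t=(1+\epsilon)T_r.\tag{3}
$$

The convergence holds with probability 1 in the ballistic case and in probability in the marginal case.

**(iii) Constants.** We have

$$
\frac1{2e}\le\frac{\theta}{\mathbb EJ^{-1}}\le\frac12,\qquad\frac1{2e}\le c_*\le\frac12,\tag{4}
$$

and an explicit qubit protocol runs in the time given by the upper limits.

Thus $T_r$ is, to leading order, the front of the best LR bound that is uniform in $d$. Statement (i) also answers the question of Ref. [3], for every $d$: at $\alpha=1$, no subsequence of sites can be reached ballistically.

Sec. V E adds three statements. In the marginal case, (i) and (ii) hold in the Frobenius norm with $1/2$ in place of $c_*$, and qubits suffice. Also in the marginal case, (ii) cannot be strengthened to probability 1. For $\alpha<1$, no deterministic $T_r$ satisfies both (i) and (ii).

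There are two limitations. We do not have closed forms for $\theta$ and $c_*$. In addition, (ii) lets $d$ grow with $r$, so at fixed $d$ we locate the operator-norm front only between $T_r$ and the upper limits in Eq. (4).

## III. Definitions & notation

### A. Words and the optimal signal

A *word* $\mathbf J=J_1\cdots J_n$ describes a chain with sites $0,\dots,n$, in which link $l$ joins sites $l-1$ and $l$. Juxtaposition of words denotes concatenation. A *protocol* on $\mathbf J$ consists of finite-dimensional sites, piecewise continuous link terms with $\|H_l(t)\|\le J_l$, and arbitrary on-site terms, including instantaneous unitaries. On-site terms can always be removed by an interaction picture. We write $U(t,t')$ for the propagator and $A^t=U(t,0)AU(t,0)^\dagger$. The sign convention does not matter, because $U^\dagger$ is also generated by a protocol.

The optimal signal is

$$
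G(\mathbf J,t)=\sup\tfrac12\big\|[A^t,B]\big\|,\tag{5}
$$

where the supremum is over all protocols and all operators of norm at most 1, with $A$ on site $0$ and $B$ on site $n$. We set $G=0$ for $t<0$. The empty word has $G=1$ for $t\ge0$.

Equivalently, let a sender operate on site $0$ according to a bit, starting from any fixed state of the chain. Then $G$ is the supremum of the trace distance between the two resulting states of site $n$.

To see this, replace $A$ by $|1\rangle\langle0|\otimes A+\text{h.c.}$ using an extra qubit, and do likewise for $B$. This makes both Hermitian without reducing the commutator. By convexity we may then assume $A^2=B^2=1$. Now $\|[A^t,B]\|=\|A^tBA^t-B\|$ measures how well $B$ detects whether $A$ was applied. Conversely, any bit-dependent operations can be controlled by a qubit on site $0$, with $A$ the operator that flips it.

### B. Elementary properties

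Increasing $t$ or any letter cannot decrease $G$. Neither can deleting a letter, since this merges two sites and turns their link into an on-site term. Also, $G(\lambda\mathbf J,t)=G(\mathbf J,\lambda t)$ for $\lambda>0$.

Let $\mathbf D$ be a stretch of a longer chain. Let $X$ be supported on or to the left of its first site, and $Y$ on or to the right of its last site. Merging the outside sites into the ends gives

$$
\big\|[U(t,t')XU(t,t')^\dagger,Y]\big\|\le2\|X\|\|Y\|\,G(\mathbf D,|t-t'|).\tag{6}
$$

For a nonempty word, $G(\mathbf J,0)=0$. Since $A^\delta$ is within $2J_1\delta$ of an operator on site $0$, $G$ is Lipschitz in $t$. By scaling and monotonicity it is then continuous in $\mathbf J$. The term $J_lZ_{l-1}Y_l$ copies a bit across link $l$ in time $\pi/(4J_l)$, so

$$
G(\mathbf J,t)=1\qquad\text{for }t\ge\frac\pi4\sum_lJ_l^{-1}.\tag{7}
$$

We also use a *reordering estimate*. Suppose two time-ordered exponentials contain the same infinitesimal factors in different orders. Their difference is at most the integral of the commutator norm over all pairs of terms whose order is reversed. This follows by discretizing time and transposing each such pair once.

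### C. Laplace transforms

By the above, $G(\mathbf J,\cdot)$ is a probability distribution function. Its Laplace transform is

$$
M(\mathbf J,s)=s\int_0^\infty e^{-st}G(\mathbf J,t)\,dt.
$$

The inequalities of Markov and Jensen give

$$
G(\mathbf J,t)\le e^{st}M(\mathbf J,s),\qquad M(\mathbf J,s)\le M(\mathbf J,s')^{s/s'}\quad(0<s\le s').\tag{8}
$$

We write $\bar G(n,t)$ and $\bar M(n,s)$ for averages over $n$ independent letters. These also obey Eq. (8). The letter $C$ denotes constants whose values are unimportant.

## IV. General bounds for non-translation-invariant systems

### A. Links in series

We begin with a form of the usual LR recursion [3,14]:

$$
G(\mathbf JJ\mathbf J',t)\le2J\int_0^tG(\mathbf J,u)\,G(\mathbf J',t-u)\,du.\tag{9}
$$

Let $h$ be the term on the middle link, and let $A_{\rm off}^u$ be the evolution of $A$ without it. Then $A^t_{\rm off}$ commutes with $B$, and

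$$
A^t-A_{\rm off}^t=-i\int_0^tU(t,u)\,[h(u),A_{\rm off}^u]\,U(t,u)^\dagger\,du.\tag{10}
$$

By Eq. (6), the commutator in the integrand has norm at most $2JG(\mathbf J,u)$. It is supported on or to the left of the first site of $\mathbf J'$, so a second use of Eq. (6) proves Eq. (9). In Laplace form,

$$
M(\mathbf JJ\mathbf J',s)\le\frac{2J}{s}M(\mathbf J,s)M(\mathbf J',s).\tag{11}
$$

Using Eq. (11) at a different $s$ for each link yields

$$
M(\mathbf J,s)\le\prod_l\exp\Big[-\min\Big(1,\frac{s}{2eJ_l}\Big)\Big].\tag{12}
$$

To prove this, first raise all letters below $s/(2e)$ to that value. Now induct on the length. Split the word at its smallest letter $J$ and put $s'=2eJ\ge s$. Eq. (11) and the inductive hypothesis give $M(\mathbf J,s')\le\exp[-s'\sum_l(2eJ_l)^{-1}]$, and Eq. (8) lowers $s'$ to $s$.

### B. A wave-packet protocol

For any $\kappa\in(0,1)$, there is a qubit protocol with

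$$
\tfrac12\big\|[A^t,B]\big\|\ge1-3e^{-1/(2\kappa)}\quad\text{at}\quad t=e^\kappa\Big(\frac12\sum_lJ_l^{-1}+\kappa^{-2}\max_lJ_l^{-1}\Big).\tag{13}
$$

It uses a broad wave packet, as Ref. [15] does for uniform systems.

Take $H_l=-\frac12g_l(t)Z_{l-1}Y_l$ with $|g_l|\le2J_l$, and let $A=Y_0$ and $B=Z_n$. The operators $\gamma_i=X_0\cdots X_{i-1}Y_i$ anticommute, and $A^t=\sum_ix_i\gamma_i$ with

$$
\dot x_i=g_ix_{i-1}-g_{i+1}x_{i+1},\qquad g_0=g_{n+1}=0.\tag{14}
$$

The commutator $[A^t,B]$ is $2x_n$ times a unitary.

Set $\delta_i=\frac14e^\kappa(J_i^{-1}+J_{i+1}^{-1})$, with $J_0^{-1}=J_{n+1}^{-1}=0$, and set $w=\max_i\delta_i/\kappa$. Choose times with $\sigma_{l+1}-\sigma_l=\delta_l$, and define

$$
P_l(t)=\big[1+e^{-(t-\sigma_l)/w}\big]^{-1}\quad(1\le l\le n),\qquad P_0=1,\quad P_{n+1}=0.
$$

Then $x_i=(P_i-P_{i+1})^{1/2}$ and $g_l=\dot P_l/(2x_{l-1}x_l)$ solve Eq. (14). The logarithmic derivative of $\dot P_l$ is bounded in magnitude by $1/w$. Hence for $i\in\{l-1,l\}$,

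$$
x_i^2\ge\delta_ie^{-\delta_i/w}\dot P_l\ge\dot P_l/(4J_l),
$$

which gives $g_l\le2J_l$.

Run the protocol from $\sigma_1-w/\kappa$ to $\sigma_n+w/\kappa$, which takes no longer than the time in Eq. (13). Our solution starts within $\sqrt2e^{-1/(2\kappa)}$ of $(1,0,\dots,0)$ and ends with $x_n\ge1-e^{-1/\kappa}$. Since Eq. (14) preserves Euclidean distances, Eq. (13) follows.

### C. Joining two chains

The factor $2J/s$ in Eq. (11) is too costly at long times. We now show that two chains can be joined with no such factor. For a nonempty word $\mathbf J$ and any times $0=t_0<t_1<\dots<t_m=t$,

$$
G(\mathbf J\mathbf J',t)\le\sum_{k=0}^{m-1}\big[G(\mathbf J,t_k)+G(\mathbf J,t_{k+1})\big]\,G(\mathbf J',t-t_k).\tag{15}
$$

A *comb* is a device with memory that, in each of finitely many rounds, receives one quantum system and returns another. It is identified with its Choi operator. A *tester* is an arbitrary quantum agent that interacts with the comb and then accepts or rejects. We use the following finite-dimensional facts.

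- Combs form a convex set. Truncation to the first few rounds is linear, and so is the acceptance probability of a fixed tester [9,10].
- Every comb is realized by a sequence of isometries [9,10]. By uniqueness of the minimal Stinespring dilation, two combs with the same truncation can be realized with the same isometries in those rounds.
- The tester norm equals the base norm of the set of combs [12] (see also Ref. [11]). Explicitly, if no tester's acceptance probabilities on $\mathcal C_0$ and $\mathcal C_1$ differ by more than $\lambda$, then $\mathcal C_0-\mathcal C_1=\lambda(\mathcal D_+-\mathcal D_-)$ for some combs $\mathcal D_\pm$.

To prove Eq. (15), fix a protocol that sends a bit $a$ across $\mathbf J\mathbf J'$, and let $c$ be the site shared by the two words. Trotterize on a grid containing the $t_k$, evolving in each step first the links of $\mathbf J$ and then those of $\mathbf J'$. The Trotter error vanishes as the grid is refined, so it suffices to bound the discretized process.

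The part to the left of $c$ is a comb $\mathcal C_a$. In round zero it prepares the initial state and hands over site $c$ and all sites to its right. In each later round it receives site $c$, evolves the links of $\mathbf J$ for one step, and returns $c$.

Let $\Delta_k$ be the truncation of $\mathcal C_0-\mathcal C_1$ to time $t_k$, and note that $\Delta_0=0$. Any tester of the truncated combs defines a protocol on $\mathbf J$ of duration $t_k$, in which the tester is part of the last site. Therefore

$$
\Delta_k=\lambda_k(\mathcal D^k_+-\mathcal D^k_-),\qquad\lambda_k=G(\mathbf J,t_k).
$$

Extend all truncated combs to time $t$ by discarding later inputs and returning a fixed state. This extension is linear, and we keep the same symbols. Then

$$
\mathcal C_0-\mathcal C_1=\sum_{k}(\Delta_{k+1}-\Delta_k)=\sum_k(\lambda_k+\lambda_{k+1})(\mathcal F^k_+-\mathcal F^k_-),
$$

$$
\mathcal F^k_\pm=\frac{\lambda_{k+1}\mathcal D^{k+1}_\pm+\lambda_k\mathcal D^k_\mp}{\lambda_k+\lambda_{k+1}},
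$$

where terms with $\lambda_k+\lambda_{k+1}=0$ are omitted. Each $\mathcal F^k_\pm$ is a comb by convexity. The truncation of $\Delta_{k+1}-\Delta_k$ to time $t_k$ vanishes, so $\mathcal F^k_+$ and $\mathcal F^k_-$ act identically until $t_k$.

Now regard the device $\mathcal F^k_\pm$ as part of site $c$. Together with the evolution on the right, it forms a protocol on $\mathbf J'$ whose sender makes no use of the bit $\pm$ before $t_k$. The two final acceptance probabilities therefore differ by at most $G(\mathbf J',t-t_k)$. Summing over $k$ proves Eq. (15).

Next take a grid with $t_0=0$ that increases to infinity, or whose last point is $\infty$. Cut it off at $t$, apply Eq. (15), and take the Laplace transform:

$$
M(\mathbf J\mathbf J',s)\le M(\mathbf J',s)\sum_k\big[G(\mathbf J,t_k)+G(\mathbf J,t_{k+1})\big]e^{-st_k}.\tag{16}
$$

For $t_k=k/s$, monotonicity gives $M(\mathbf J,s)\ge(e^{-1}-e^{-2})\sum_kG(\mathbf J,t_{k+1})e^{-k}$. Since $2e^2/(e-1)<9$,

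$$
M(\mathbf J\mathbf J',s)\le9\,M(\mathbf J,s)M(\mathbf J',s).\tag{17}
$$

### D. Adding the delays of different scales

When weak links are separated by stretches of stronger ones, the delays of the stretches add to the full optimal time for the weak links. Let $k\ge e^4$ be an integer, and let

$$
\mathbf W=\mathbf D_1J_1\mathbf D_2J_2\cdots\mathbf D_kJ_k,\qquad\mathbf J=J_1\cdots J_k,
$$

where the *marked* letters obey $J_j\le b$ and the words $\mathbf D_j$ are arbitrary. With $s=b/k$, $s'=b\log k$ and $R=s'/s=k\log k$, we claim that

$$
M(\mathbf W,s)\le e^4\big[M(\mathbf J,s)+3k^{-2}\big]\prod_{j=1}^kM(\mathbf D_j,s')^{1/R}.\tag{18}
$$

Write $M(\mathbf D_j,s')=e^{-s'\tau_j}$. Set $\sigma_j=\max(\tau_j-4/b,0)$ and $S_j=\sigma_1+\dots+\sigma_j$, with $S_0=0$. By Eq. (8),

$$
\int_0^{\sigma_j}G(\mathbf D_j,t)\,dt\le\frac{k^{-4}}{s'}\le\delta\equiv\frac1{4bk^4}.
$$

Consider any protocol on $\mathbf W$ of duration $S_k+u$, with $u\ge0$. Call the marked terms $h_j$.

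First we switch off each $h_j$ outside the window $[S_j,S_j+u]$. For $j=1,\dots,k$ in turn, switch it off before $S_j$. The evolved $A$ cannot enter $\mathbf D_j$ before $S_{j-1}$, so Eqs. (6) and (10) show that the final operator changes by at most $2b\delta$. Then, for $j=k-1,\dots,1$, switch off $h_j$ after $S_j+u$. The same argument applies to $B$ evolved backward through $\mathbf D_{j+1}$. In total, $\frac12\|[A^t,B]\|$ changes by at most $4kb\delta$.

Next we shift all the windows to $[0,u]$. Pass to the interaction picture with respect to everything except the marked terms, and treat each stretch as a single site. The transformed terms $\tilde h_j$ commute unless they are equal or adjacent in index, and Eq. (6) gives

$$
\big\|[\tilde h_j(t),\tilde h_{j+1}(t')]\big\|\le2b^2G(\mathbf D_{j+1},|t'-t|).
$$

The Hamiltonian $\sum_j\tilde h_j(S_j+v)$, for $0\le v\le u$, is a protocol on $\mathbf J$. Its propagator has the same factors as ours. The only noncommuting pairs whose order is reversed are $\tilde h_j(t)$ and $\tilde h_{j+1}(t')$ with $0<t'-t<\sigma_{j+1}$. By the reordering estimate the propagators differ by at most $2kb^2u\delta$, and the signals by at most twice this. Hence

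$$
G(\mathbf W,S_k+u)\le G(\mathbf J,u)+k^{-3}(1+bu),\qquad u\ge0.\tag{19}
$$

For $u<0$, use Eq. (11) at $s'\ge4b$. It gives $M(\mathbf W,s')\le2^{-k}e^{-s'S_k}$, and so $G(\mathbf W,S_k+u)\le2^{-k}e^{s'u}$. Integrating over both ranges of $u$,

$$
M(\mathbf W,s)\le e^{-sS_k}\big[M(\mathbf J,s)+k^{-3}(1+k)+2^{-k}\big].
$$

Since $sS_k\ge s\sum_j\tau_j-4$, Eq. (18) follows.

### E. Replacing a slow stretch by one link

Suppose that all letters of $\mathbf X\mathbf DJ\mathbf D'\mathbf Y$ are at most $K$, and that $G(\mathbf D,2)$ and $G(\mathbf D',2)$ are at most $\eta$. Then for every even integer $t\ge0$,

$$
G(\mathbf X\mathbf DJ\mathbf D'\mathbf Y,t)\le G(\mathbf X\,1\,\mathbf Y,t)+CK^2t\eta,\tag{20}
$$

where $C$ is an absolute constant. That is, one link of unit strength can simulate the block $\mathbf DJ\mathbf D'$. The proof factorizes the evolution in the spirit of Ref. [16].

Pass to the interaction picture with respect to the on-site terms and the links of $\mathbf D$ and $\mathbf D'$. Treat these two stretches as single sites. Let $\tilde h(t)$ be the middle link and $\tilde H(t)$ the sum of the other remaining links. Only the two links bordering the block can fail to commute with $\tilde h$. Thus Eq. (6) gives $\|[\tilde H(t'),\tilde h(t'')]\|\le4K^2\eta$ whenever $|t'-t''|\le2$.

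Divide time into slots of length 2. In a given slot, let $V$ and $W$ be the unitaries generated by $\tilde H$ and $\tilde h$ separately. By the reordering estimate, the evolution over the slot is within $CK^2\eta$ of $VW$. Now add a fresh qubit and replace $\tilde h$ during this slot by

$$
\hat h=\tfrac\pi4\big(|1\rangle\langle0|\otimes W+|0\rangle\langle1|\otimes W^\dagger\big).
$$

We have $\|\hat h\|\le1$ and $\|[\tilde H(t'),\hat h]\|\le CK^2\eta$. The new evolution is therefore within $CK^2\eta$ of $Ve^{-2i\hat h}$, which maps $|0\rangle|\psi\rangle$ to $-i|1\rangle VW|\psi\rangle$. Start all fresh qubits in $|0\rangle$ and sum the errors over slots. The trace-distance form of $G$ then gives Eq. (20).

## V. Disordered Lieb-Robinson bounds

The letters are now independent with law $\mu$. To prove (i), it suffices to show that $\bar G(r,(1-\epsilon)T_r)\le e^{-2r^\gamma}$ for large $r$. Markov's inequality and the Borel-Cantelli lemma then give Eq. (2). Statement (ii) in probability is equivalent to $\bar G(r,(1+\epsilon)T_r)\to1$.

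### A. A finite-size criterion

We first show that a bound which is not saturated can be improved. Suppose that $\bar G(n,(1-\epsilon')T_n)\to0$ for every $\epsilon'>0$, but that $\bar G(n,(1+\epsilon)T_n)\not\to1$ for some $\epsilon>0$. Then there are constants $a,\kappa>0$ such that, for infinitely many $n$,

$$
\bar M(jn,a/T_n)\le e^{-(1+\kappa)aj}\qquad\text{for all }j\ge1.\tag{21}
$$

Indeed, take a subsequence on which $\bar G(n,(1+\epsilon)T_n)\le\lambda<1$. Apply Eq. (16) to $j$ independent blocks in turn, with $s=a/T_n$, $t_1=(1-\epsilon')T_n$, $t_2=(1+\epsilon)T_n$ and $t_3=\infty$. This gives $\bar M(jn,s)\le Q^j$, where

$$
Q=2\bar G(n,t_1)+e^{-a}\big(\lambda e^{a\epsilon'}+2e^{-a\epsilon}\big).
$$

Choose $a$ large, and then $\epsilon'$ small, so that the expression in parentheses is less than 1. The first term vanishes as $n\to\infty$, which proves Eq. (21).

### B. The ballistic case

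Define

$$
\theta=\sup_{n\ge1,\ s>0}\frac{-\log[9\bar M(n,s)]}{ns}.\tag{22}
$$

Averaging Eq. (12), and letting $n\to\infty$ and then $s\to0$, shows that $\theta\ge\mathbb EJ^{-1}/(2e)$.

Given $0<\theta'<\theta$, choose $n$ and $s$ with $9\bar M(n,s)\le e^{-ns\theta'}$. Apply Eq. (17) to $\lfloor r/n\rfloor$ blocks and delete the remaining letters. With Eq. (8), this gives

$$
\bar G(r,t)\le e^{st-s\theta'(r-n)}.
$$

On the other hand, $\sum_{l\le r}J_l^{-1}\sim r\,\mathbb EJ^{-1}$ and $\max_{l\le r}J_l^{-1}=o(r)$ with probability 1. Comparison with Eq. (13) gives $\theta\le\frac12\mathbb EJ^{-1}$. This proves (iii), and also (i) with an exponential tail.

If (ii) failed in probability, we could insert Eq. (21) into Eq. (22) and let $j\to\infty$. The result would be $\theta\ge(1+\kappa)\theta$, a contradiction. The Appendix upgrades (ii) to probability 1.

### C. The marginal case

Let the subscript u refer to the uniform law on $[0,1]$, and define

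$$
c_*=\limsup_{n\to\infty}\frac{-\log\bar M_{\rm u}(n,1/n)}{\log n}.\tag{23}
$$

Averaging Eq. (12) gives, for $s\le1$,

$$
\bar M_{\rm u}(n,s)\le\exp\Big[-\frac{ns}{2e}\Big(\log\frac1s-C\Big)\Big],\tag{24}
$$

so $c_*\ge1/(2e)$.

For any marginal law, $\sum_{l\le n}J_l^{-1}/(n\log n)\to\mu_0$ and $\max_{l\le n}J_l^{-1}/(n\log n)\to0$ in probability [17]. The qubit protocol of Eq. (13) therefore succeeds by time $(\frac12+\epsilon)\mu_0n\log n$. Together with Eq. (8), this gives $c_*\le1/2$ and completes (iii).

We now prove (i) for every marginal $\mu$. Fix $0<c<c_*$. We will find $k$ and $s_0$ such that, with $R=k\log k$ and $s_i=s_0R^{-i}$,

$$
\bar M(n,s_i)\le k\,e^{-ns_i\vartheta_i},\qquad\vartheta_i=c\mu_0\log\frac{s_0}{s_i},\tag{25}
$$

for all $n,i\ge0$.

Pick $c'\in(c,c_*)$, and take $k$ large among the infinitely many integers with $\bar M_{\rm u}(k,1/k)\le k^{-c'}$. Conditioned on $J\le b$, the variable $J/b$ converges in law to the uniform one as $b\to0$. Since $M$ is bounded and continuous, we can choose $s_0\le1/(c\mu_0k)$ so that for all $b\le s_0$,

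$$
\mathbb E\big[M(J_1\cdots J_k,b/k)\,\big|\,J_1,\dots,J_k\le b\big]\le2k^{-c'},\qquad\sqrt{c/c'}\,\mu_0b\le\mu(b)\le\tfrac12.\tag{26}
$$

Eq. (25) is trivial for $i=0$. Assume it for $i$, and put $s'=s_i$, $b=s'/\log k$ and $s=b/k=s_{i+1}$. In a word of length $n$, mark the letters that are at most $b$. Let $N$ be their number. They separate $N+1$ unmarked stretches $\mathbf D_j$ of total length $n-N$.

Cut the word after every $k$th marked letter and join the pieces by Eq. (17). Bound each complete piece by Eq. (18). Bound the remainder by Eq. (11) at $s'\ge2b$, followed by Eq. (8). This gives

$$
M(J_1\cdots J_n,s)\le\prod_{g=1}^{\lfloor N/k\rfloor}9e^4\big[M(\mathbf J^{(g)},s)+3k^{-2}\big]\prod_{j=1}^{N+1}M(\mathbf D_j,s')^{1/R},\tag{27}
$$

where $\mathbf J^{(g)}$ consists of the marked letters of piece $g$.

Condition on the marked positions. All factors in Eq. (27) are then independent. By Eq. (26), each factor in the first product has mean at most $\rho\equiv45e^4k^{-c'}$, which is small for large $k$. A stretch of length $\ell$ is conditioned on an event of probability $(1-\mu(b))^\ell\ge e^{-2\mu(b)\ell}$. Jensen's inequality and the inductive hypothesis therefore bound the mean of its factor by

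$$
\big[e^{2\mu(b)\ell}\,\bar M(\ell,s')\big]^{1/R}\le\exp\Big[\frac1k-\ell s\vartheta_i+\frac{2\mu(b)\ell}{R}\Big].
$$

Our choice of $s_0$ ensures $s\vartheta_i\le1/k$. We also have $\rho^{\lfloor N/k\rfloor}\le\rho^{N/k-1}$ and $e^{1/k}/\rho\le k$. The conditional mean of Eq. (27) is thus at most

$$
k\,z^N\exp\Big[-ns\vartheta_i+\frac{2\mu(b)n}{R}\Big],\qquad z=(e^2\rho)^{1/k}.
$$

Since $N$ is binomial, $\mathbb Ez^N\le e^{-n\mu(b)(1-z)}$. Also, $k(1-z)\ge c'\log k-C$ with $C$ independent of $k$. Hence

$$
\bar M(n,s)\le k\exp\Big\{-ns\Big[\vartheta_i+\frac{\mu(b)}{b}\big(c'\log k-C\big)\Big]\Big\}.
$$

By Eq. (26) and $\sqrt{cc'}>c$, the increment to $\vartheta_i$ is at least $c\mu_0\log R$, provided $k$ was chosen large enough. The required size of $k$ depends only on $c$ and $c'$. This closes the induction.

Finally, take $c=(1-\epsilon/3)c_*$ and $\gamma=\epsilon/3$, and choose $i$ with $r^{\gamma-1}/R<s_i\le r^{\gamma-1}$. Then $r\vartheta_i-(1-\epsilon)T_r\ge\frac\epsilon3T_r-Cr$. Eqs. (8) and (25) give $\bar G(r,(1-\epsilon)T_r)\le e^{-2r^\gamma}$ for large $r$, which proves (i).

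### D. Tightness in the marginal case

We begin with the uniform law, for which $T_n=c_*n\log n$. If (ii) failed, Eq. (21) would hold for infinitely many $n$. For these $n$, put $s=a/T_n$, $N=\lceil1/s\rceil$ and $j=\lfloor1/(sn)\rfloor$. Then $N\ge jn$, $Ns\to1$ and $aj\sim c_*\log N$. By Eq. (8),

$$
\bar M_{\rm u}(N,1/N)\le\bar M_{\rm u}(jn,s)^{1/(Ns)}\le N^{-(1+\kappa)c_*+o(1)}.
$$

This contradicts Eq. (23), so (ii) holds for the uniform law.

A general marginal law may have an excess of moderately weak links, and we must show that these do not shift the front. Choose $J_0$ so that $\mu(J)\le(1+\epsilon)\mu_0J$ for $J\le J_0$, and so that $p\equiv(1+\epsilon)\mu_0J_0<1$. Let $\nu$ be the law of a letter that is uniform on $[0,1]$ with probability $p$ and equals 1 otherwise. The variable $J/J_0$ stochastically dominates $\nu$, so it suffices to construct a protocol for $\nu$.

Put $K=\log^4r$, $w=\lfloor pK\rfloor$ and $n=\lceil(1+\epsilon)pKr\rceil$. Draw independent letters uniformly from $[0,K]$. By scaling and the uniform case, the first $n$ letters have $G\to1$ in probability at an even integer time

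$$
t=\big[(1+\epsilon)^2+o(1)\big]\,c_*\,p\,r\log r.\tag{28}
$$

We convert this word into one with law $\nu$.

Call a letter weak if it is at most 1. Weak letters are uniform on $[0,1]$. The numbers $\ell$ of other letters immediately preceding them are independent, and

$$
\Pr\big[\lfloor\ell/w\rfloor\ge i\big]=(1-1/K)^{wi}\ge(1-p)^i.
$$

The right-hand side is the probability that a uniform letter of a $\nu$-sequence is immediately preceded by at least $i$ ones. We can therefore couple the two sequences so that the $\nu$-sequence arises by replacing disjoint blocks of $w$ non-weak letters by the letter 1, and deleting the other non-weak letters. By the law of large numbers, with probability tending to 1, its first $r$ letters come from the first $n$ letters of the original sequence.

It remains to control the replacements. Rescale Eq. (24) and use it at $s=\sqrt K$. For any window $\mathbf D$ of $\lfloor w/3\rfloor$ consecutive letters and large $r$,

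$$
\mathbb EG(\mathbf D,2)\le\exp\big[2\sqrt K-C^{-1}p\sqrt K\log K\big]\le e^{-\sqrt K}.
$$

Put $\eta=e^{-\sqrt K/2}$, which decays faster than any power of $r$. Except with probability $n\eta$, every window among the first $n$ letters has $G(\mathbf D,2)\le\eta$. Each block contains such a window on both sides of its middle letter, so Eq. (20) applies. The replacements lower $G$ by at most $CnK^2t\eta\to0$, and the deletions do not lower it.

Thus the $\nu$-word of length $r$ has $G\to1$ in probability at the time in Eq. (28). Restoring the factor $J_0$ gives the time $[(1+\epsilon)^3+o(1)]c_*\mu_0r\log r$. Since $\epsilon$ is arbitrary, (ii) follows.

### E. Extensions

**The Frobenius norm.** Let $\|O\|_2^2=\operatorname{Tr}O^\dagger O/\operatorname{Tr}1$. For any set $S$ of pairwise nonadjacent links between sites $0$ and $r$, and any $s>0$,

$$
\big\|[A_0^t,B_r]\big\|_2\le2\|A_0\|\|B_r\|\exp\Big[st-\sum_{l\in S}\operatorname{arcsinh}\frac{s}{2J_l}\Big].\tag{29}
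$$

The proof combines the operator-walk method of Ref. [18] with exponential weights like those of Ref. [7]. Merge the outside sites into sites $0$ and $r$. For $i\ge1$, let $x_i$ be the Frobenius norm of the part of $A_0^t$ whose rightmost nonidentity factor is on site $i$. Let $x_0$ be the norm of the rest. Only link $l$ changes $\sum_{i\ge l}x_i^2$, and it does so by coupling parts $l-1$ and $l$, at a rate of at most $4J_lx_{l-1}x_l$.

Let $\phi_i$ be the sum in Eq. (29) restricted to $l\le i$, and put $y_i=e^{\phi_i}x_i$. Then

$$
\frac{d}{dt}\sum_iy_i^2\le\sum_{l\in S}8J_l\sinh(\phi_l-\phi_{l-1})\,y_{l-1}y_l=4s\sum_{l\in S}y_{l-1}y_l\le2s\sum_iy_i^2.
$$

The last step uses that links in $S$ share no sites. Eq. (29) follows because $\|[A_0^t,B_r]\|_2\le2\|B_r\|x_r$.

In the marginal case, fix $b>0$ with $\mu(b)\le\epsilon$. Take $S=\{l\ge2:J_l\le b<J_{l-1}\}$ and $s=r^{\epsilon-1}$, and cap each summand at 1. The contribution of each $l$ has mean $(1-\mu(b)+o(1))\frac12\mu_0s\log(1/s)$. The contributions are independent among even $l$, and among odd $l$. By the Chernoff bound and Borel-Cantelli, with probability 1 the sum eventually exceeds $(1-3\epsilon)\frac12s\mu_0r\log r$.

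Since $\epsilon$ is arbitrary, (i) holds in this norm with $T_r=\frac12\mu_0r\log r$. The commutator in Sec. IV B is proportional to a unitary, so that protocol proves (ii) with the same $T_r$.

**Exceptional sites.** In the marginal case, $\sum_r\mu(\delta/(r\log r))$ diverges for every $\delta>0$. By the second Borel-Cantelli lemma, $\liminf_rJ_rT_r=0$ with probability 1. Eq. (9) gives $G\le2J_rt$, so along a random subsequence of sites the signal vanishes at every fixed multiple of $T_r$. Hence (ii) cannot hold with probability 1. In the terminology of Ref. [3], the optimal almost-always and infinitely-often fronts coincide for $\alpha>1$ and differ at $\alpha=1$.

**Heavier tails.** Let $\alpha<1$ and fix $x>0$. The variable $r^{-1/\alpha}\sum_{l\le r}J_l^{-1}$ converges to a stable law whose support is $[0,\infty)$ [17]. By Eq. (7), $\bar G(r,xr^{1/\alpha})$ stays bounded away from 0. With probability bounded away from 0, some link has $J_l\le1/(4xr^{1/\alpha})$, and then Eq. (9) gives $G\le1/2$. Thus $\bar G(r,xr^{1/\alpha})$ also stays bounded away from 1. It follows that (i) fails if $T_r/r^{1/\alpha}\to\infty$, and that (ii) fails otherwise.

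## VI. Applications

**State transfer.** Transferring a qubit also transfers a bit. By (i), with probability 1, transfer over a large distance $r$ takes time at least $(1-o(1))T_r$, whatever ancillas and prior entanglement are available. By (ii), this time is achievable for a classical bit.

**Growth of correlations.** After a quench from a product state, the argument of Ref. [19] bounds the connected correlation between sites $0$ and $r$ by a constant times the sum of $G$ over the two halves of the interval. The averaged estimates of Sec. V apply to each half. With probability 1, correlations are therefore stretched-exponentially small in $r$ until $(1-\epsilon)T_r/2$. At $\alpha=1$, this improves the time obtained from Ref. [3] by a factor of order $\log r$.

## Appendix: Reaching every site in the ballistic case

We upgrade (ii) to probability 1 by hierarchical repetition, a device used for classical relays in Ref. [20]. Let $L$ be a large integer and put $\eta=1/(6L^2)$.

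Divide the chain into blocks of length $n$. Call a block good if $G>1-\eta$ at time $(1+\epsilon)\theta n$. On a good block, use the faster of such a protocol and the protocol of Eq. (7). On other blocks, use the latter. Block $j$ then relays a bit with error probability at most $\eta$, in some time $\tau_j$. Each use consumes a fresh copy of the required initial state.

The $\tau_j$ are independent and identically distributed, with $(\mathbb E\tau_j^q)^{1/q}\le Cn$ and $C$ depending only on $\mu$. By Sec. V B, a block is good with probability tending to 1. Hölder's inequality then gives $\mathbb E\tau_j\le(1+2\epsilon)\theta n$ for large $n$. Fix such an $n$.

A level-0 relay is a block. A level-$i$ relay consists of $L$ consecutive level-$(i-1)$ relays. Its first site sends the bit three times, at intervals $3^{i-1}\tau_{\max}$, where $\tau_{\max}$ is the largest $\tau_j$ within the relay. Its last site takes the majority.

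By induction, a level-$i$ relay can accept a new bit every $3^i\tau_{\max}$ without using any block twice at once. Its error probability obeys $e_i\le3(Le_{i-1})^2$, so $e_i\le2^{-2^i}$. Its delay exceeds the sum of the delays of its parts by $2\cdot3^{i-1}\tau_{\max}$.

Given $r$, choose $m$ with $L^m\le\sqrt r<L^{m+1}$, and cover the first $r$ links by level-$m$ relays. This uses $N\sim r/n$ blocks, and the total error probability is at most $r2^{-2^m}\to0$. By Hölder's inequality, the total delay is at most

$$
\sum_{j\le N}\tau_j+\sum_{i\ge1}3^i\Big(\frac{N}{L^i}\Big)^{1-1/q}\Big(\sum_{j\le N}\tau_j^q\Big)^{1/q}.
$$

By the strong law of large numbers, with probability 1 this is at most

$$
\Big[(1+2\epsilon)\theta+C\sum_{i\ge1}\big(3L^{-(1-1/q)}\big)^i+o(1)\Big]r.
$$

The sum over $i$ can be made arbitrarily small by the initial choice of $L$. Deleting the links beyond site $r$ cannot lower $G$, so (ii) holds with probability 1.
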